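\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\gG}{\mathsf{G}}
\newcommand{\gV}{\mathsf{V}}
\newcommand{\gE}{\mathsf{E}}
\newcommand{\gF}{\mathsf{F}}
\newcommand{\gI}{\mathsf{I}}
\newcommand{\gJ}{\mathsf{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fver}{F^{\rm ver}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
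\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Gluing saddle towers without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Traizet glued Karcher--Scherk saddle towers along a graph into triply periodic minimal surfaces, assuming that the graph and the phases of the towers are both balanced and rigid. We carry out the gluing by a min-max argument for the area, which needs no assumption on the phases. A balanced rigid graph with $n$ vertices then yields at least $n$ non-congruent embedded minimal surfaces, for all vertical shifts of the lattice.

Rigidity of the graph is replaced by a much weaker condition. It holds, for instance, whenever all vertices have degree four or all faces are even. The towers must then be allowed to slide, as we show by an example. For rigid graphs we also prove that vertical balancing is necessary, and that in genus three it is sufficient.
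\end{abstract}

\maketitle

\section{Background}

Let $\gG$ be a graph with straight edges in a flat 2-torus. One would like to smooth $\gG\times\R$ into an embedded triply periodic minimal surface (TPMS) by putting a small saddle tower \cite{karcher} over each vertex and joining the wings along the edges. Traizet \cite{traizet96,traizet01} did this for arrangements of lines in the plane, and Younes \cite{younes} for periodic graphs. Their surfaces have a horizontal symmetry plane.

Chen and Traizet removed the symmetry. They recorded the relative heights of adjacent towers by a \emph{phase function} on the edges, and discovered an exponentially small vertical force between the towers.

\begin{theorem}[{\cite[Theorem 6.7]{CT}}, informal statement]\label{thm:CT}
Assume that the graph is orientable, balanced and rigid, and that the phase function is balanced and rigid. Then $\gG\times\R$ is a limit of embedded TPMSs made of saddle towers with these phases.
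\end{theorem}

The two rigidity hypotheses serve the Implicit Function Theorem, and both fail in simple situations. An arrangement of three or more closed geodesics without triple points is never rigid, since each line can be moved. Of the four families of balanced configurations of genus three, two have non-rigid phases and were left undecided. Moreover, Theorem~\ref{thm:CT} does not say whether a given lattice admits any suitable phase function. The general existence theorem of the sequel \cite{chen}, on singly periodic surfaces, keeps both hypotheses. We prove the following.

\begin{theorem}[Informal statement]\label{thm:informal}
Let $\gG$ be orientable and balanced. Assume that $\gG$ is rigid, or that all its vertices have degree four, or that it has no odd equilateral cycle. Then, for all vertical shifts of the lattice, the saddle towers can be glued along $\gG$ into an embedded TPMS. If $\gG$ is rigid, there are at least as many non-congruent solutions as vertices.
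\end{theorem}

The three cases are instances of one condition, which we call \emph{admissibility}. See Theorem~\ref{thm:main} and Proposition~\ref{prop:admissible} for the precise statements. If $\gG$ is not rigid, the construction chooses the lengths of the edges and keeps only their directions. This cannot be avoided: some balanced graphs are not limits of such surfaces, whatever the phases (Proposition~\ref{prop:obstruction}). Theorem~\ref{thm:phases} deals with prescribed phases and settles the two undecided families.

Here is the idea. Two towers at distance $s$ with phase difference $\phi$ contribute a term $-k e^{-s}\cos\phi$ to the area, where $k>0$. We look for a critical point of the area that is, in the min-max sense, a maximum in the phases and a minimum in the positions. The danger is that a cluster of towers collapses. Admissibility lets us keep the towers of a cluster out of phase, so that they repel, and this bounds the min-max level from below. A compactness lemma then excludes a collapse at that level. Its proof rests on the fact that $s$ grows more slowly than any power of $e^{s}$, which we exploit through o-minimality.

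The node-opening setup and all facts about single towers come from \cite{CT}. That exponentially small horizontal forces govern line arrangements was observed in \cite{chen}. Finding minimal surfaces as critical points of the energy on Teichm\"uller space goes back to \cite{SY,SU}; see \cite{ES} for flat tori. Variational finite-dimensional reductions are standard in PDE \cite{AM}, and were used for doublings in \cite{CS}.

We have not been able to remove admissibility altogether, although we know no graph that violates it. We also do not claim that the min-max surfaces depend continuously on the lattice.

The paper is organized as follows. Section~\ref{sec:graphs} recalls graphs and saddle towers. The results are stated in Section~\ref{sec:main}, illustrated in Section~\ref{sec:examples}, and proved in Section~\ref{sec:construction}. The compactness lemma is proved in Appendix~\ref{app:compact}. Numbered references to \cite{CT} are to the arXiv version.

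\section{Graphs and saddle towers}\label{sec:graphs}

\subsection{Graphs}

We follow \cite[\S\S3--4]{CT}. The graph $\gG$ is a finite connected multigraph drawn with straight edges in $\T^2=\R^2/\langle T_1,T_2\rangle$. Its faces are disks, and \emph{parallel} edges, which bound digons, are drawn on the same segment. We write $\gV,\gE,\gF$ for the sets of vertices, edges and faces. A half-edge $h$ starts at the vertex $v(h)$, and has unit direction $u_h$ and length $\ell^\circ_h$. Its reverse is $-h$, and $\varsigma(h)$ is the next half-edge counterclockwise around $v(h)$.

\begin{assumption}\label{ass}
Throughout the paper, $\gG$ has the following properties.
\begin{itemize}
\item It is \emph{oriented}: there are signs $\sigma_h$ with $\sigma_{-h}=\sigma_{\varsigma(h)}=-\sigma_h$.
\item It is \emph{balanced}: $\sum_{h\in v}u_h=0$ at every vertex $v$.
\item Its vertices are \emph{ordinary}: the convex polygon with sides $u_h$, $h\in v$, is not a segment and, if $\deg v\ge6$, not a parallelogram with two sides of length one.
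\end{itemize}
\end{assumption}

Consecutive half-edges at a vertex then make an angle less than $\pi$. So every face is a digon or a strictly convex polygon.

We identify each edge $e$ with its half-edge of sign $+1$. Antisymmetric functions on half-edges become elements of $\R^\gE=\cB\oplus\cC$, an orthogonal sum for the standard product $\langle\,,\rangle$. Here $\cB$ is the space of gradients and $\cC$ the space of flows (divergence-free functions). We write $\cB^d,\cC^d$ for their $\R^d$-valued versions, with $\R^2\subset\R^3$ horizontal and $\ez$ vertical. Cycles are regarded as flows, and products such as $\ell u$ are taken edge by edge.

Balancing says that $u\in\cC^2$. The function $\sigma\equiv1$ is also a flow. It is the sum of the boundaries of the faces lying to the left of the edges, so it is null-homologous in $\T^2$.

A function on $\gE$ is \emph{closed} if its sum around each face is zero. A \emph{phase function} is a closed function with values in $\R/2\pi\Z$. It always has a closed real lift. Its sums $\Psi_1,\Psi_2$ along cycles homologous to $T_1,T_2$ are its \emph{shifts}.

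\subsection{Sliding}

Define
\[
\Delta=\{\ell\in[0,\infty)^\gE:\ (\ell-\ell^\circ)u\in\cB^2\}.
\]
Each $\ell\in\Delta$ gives a drawing $\gG_\ell$ in $\T^2$ with edge vectors $\ell_hu_h$, in which some edges may have collapsed. Pairing with $u$ shows that $\sum\ell_e$ is constant on $\Delta$, so $\Delta$ is a compact polytope. The graph is \emph{rigid} if $\Delta=\{\ell^\circ\}$. This agrees with \cite[Definition 4.6]{CT}, because the infinitesimal deformations considered there are exactly the gradients parallel to $u$ \cite[Appendix B]{CT}.

\subsection{Saddle towers}\label{sec:towers}

Each vertex $v$ determines a saddle tower $\cS_v$ of period $2\pi\ez$ with wings in the directions $u_h$, $h\in v$. By \cite[\S5.1]{CT}, it is parametrized on a punctured sphere by $X=\re\int\Phi^\circ$, where
\[
\Phi^\circ=\sum_{h\in v}\frac{a^\circ_h\,dz}{z-p^\circ_h},\qquad a_h^\circ=-(u_h+\ii\sigma_h\ez),\qquad \Phi^\circ\cdot\Phi^\circ=0 .
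\]
The dot is the complex bilinear product. We take the $p^\circ_h$ real and cyclically increasing in the order $\varsigma$. The upper half-plane is mapped between two consecutive horizontal symmetry planes. The height of the lower one is the \emph{phase} of the tower.

We integrate from a point $O_v$ of the upper half-plane whose image is midway between these planes. Then
\[
\mu_h=\lim_{r\to0^+}\big(X(p_h^\circ+\ii r)+u_h\log r\big)
\]
is horizontal. Put $\mu^a_h=\mu_h-\mu_{-h}$. Let $b_h$ be the constant term in the Laurent series of $\Phi^\circ/dz$ at $p_h^\circ$. Let $n_h$ be $u_h$ rotated by $\pi/2$, and let $\Upsilon_h=n_h\cdot b_h$. We use three results from \cite{CT}.
\begin{itemize}
\item[(T1)] $\Upsilon_h>0$ \cite[Proposition 5.3]{CT}. We put $k_e=\Upsilon_e\Upsilon_{-e}>0$.
\item[(T2)] A first order variation of the punctures that fixes three of them and preserves $\Phi\cdot\Phi=0$ is zero \cite[Theorem 5.5]{CT}.
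\item[(T3)] $\cS_v$ is embedded. Its parallel wings are asymptotic to distinct planes, in the order given by $\varsigma$ \cite[\S8.7]{CT}.
\end{itemize}

\section{Main results}\label{sec:main}

As in \cite{CT}, we work in the flat 3-tori
\[
\T^3_\varepsilon=\R^3/\langle(\varepsilon^{-2}T_1+\Lambda_1,\Psi_1),\ (\varepsilon^{-2}T_2+\Lambda_2,\Psi_2),\ (0,0,2\pi)\rangle .
\]
We write $L=\varepsilon^{-2}$. Let $\lambda_e\in\R^2$ and $\psi_e\in\R$ be the images of $\ell^\circ_eu_e$ under the linear maps that send $T_i$ to $\Lambda_i$ and to $\Psi_i\in[0,2\pi)$, respectively. The $\Lambda_i$ always stay in a bounded set.

\begin{definition}
A sequence of closed oriented embedded minimal surfaces in $\T^3_\varepsilon$, with $\varepsilon\to0$, is \emph{glued along $\gG$} if the following hold.
\begin{enumerate}
\item For each $v$, suitable translates converge to $\cS_v$, smoothly on compact sets.
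\item Removing large compact parts of these towers leaves one annulus for each edge, and it joins the two corresponding wings.
\item Each cycle of $\gG$, followed on the surface, projects to its own homology class in $\T^2$.
\end{enumerate}
The sequence \emph{converges to} $(\gG_\ell,\phi)$ if moreover, along each half-edge $h$, the horizontal displacement between the towers is $L(\ell_hu_h+o(1))$ and their phase difference tends to $\phi_h$.
\end{definition}

We will see that such a sequence always has a subsequence converging to some $(\gG_\ell,\phi)$ with $\ell\in\Delta$. The lifted surfaces, scaled by $\varepsilon^2$, then tend to the lift of $\gG_\ell\times\R$.

\subsection{Existence}

An edge $e$ is \emph{collapsible} if $\ell_e=0$ for some $\ell\in\Delta$. It is a \emph{base} if it is a side of a face, other than a digon, whose two angles along $e$ add up to at most $\pi/2$. It is \emph{short} if it is collapsible and not a base. An integer flow $c$, for instance a simple cycle, is \emph{equilateral} if it is null-homologous in $\T^2$ and $\sum c_eu_e=0$.

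\begin{definition}\label{def:admissible}
The graph is \emph{admissible} if there is $\chi\in\R^\gE$ such that $\cos\chi_e<0$ for every short edge, and $\langle c,\chi\rangle=0$ for every equilateral simple cycle $c$ made of short edges.
\end{definition}

Let $n(\gG)\ge1$ be the number of connected components of the graph formed by all the vertices and the short edges.

\begin{theorem}\label{thm:main}
Let $\gG$ satisfy Assumption~\ref{ass} and be admissible. There is $\varepsilon_0>0$, depending only on $\gG$ and a bound for the $\Lambda_i$, with the following property. For all $\varepsilon<\varepsilon_0$ and all $\Psi_1,\Psi_2$, the torus $\T^3_\varepsilon$ contains at least $n(\gG)$ pairwise non-congruent embedded minimal surfaces of genus $|\gF|+1$. Every sequence of these surfaces with $\varepsilon\to0$ is glued along $\gG$.
\end{theorem}

\begin{proposition}\label{prop:admissible}
The graph is admissible in each of the following cases.
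\begin{enumerate}
\item It is rigid. Then $n(\gG)=|\gV|$, and the limit graph is $\gG$ itself.
\item All vertices have degree four.
\item $\sum c_e$ is even for every equilateral integer flow $c$. This holds if all faces have an even number of sides. It also holds if the $u_e$ satisfy no integer relation whose coefficients have an odd sum.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) no edge is collapsible.

In case (2), two lines cross at each vertex. Let $\chi_e$ be the sum of the two angles along $e$ of the face on its left. The corresponding sum for the face on its right is $2\pi-\chi_e$. So $\pi/2<\chi_e<3\pi/2$ unless $e$ is a base. The sum of $\chi$ around a face with $d$ sides is $2(d-2)\pi$ for a left face and $4\pi$ for a right face. Hence $\chi$ is a phase function, and we replace it by a closed real lift.

In case (3), the equilateral flows form a subgroup $N\subset\Z^\gE$ with $\Z^\gE/N$ free. The homomorphism $c\mapsto\sum c_e \bmod 2$ factors through this quotient, so it lifts to a homomorphism $c\mapsto\langle c,m\rangle\in\Z$ that vanishes on $N$. All the $m_e$ are odd, and we take $\chi=\pi m$.
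\end{proof}

\subsection{Prescribed phases}

Let $\gG$ be rigid. The linear system
\begin{equation}\label{eq:linear}
u_e\cdot\eta_e=0\quad(e\in\gE),\qquad \xi u+\ell^\circ\eta+\mu^a-\lambda\in\cB^2
\end{equation}
has a unique solution $(\xi^\circ,\eta^\circ)\in\R^\gE\times\cC^2$. Indeed, the system is square. For a solution of the homogeneous system, pairing with $\eta$ gives $\eta=0$, and rigidity then gives $\xi=0$.

Put $K_e=K_{-e}=k_ee^{-\xi^\circ_e}$. For a cut $b$, let $m(b)$ be the set of its shortest half-edges and $\ell_b^\circ$ their length. The vertical forces of \cite[\S6.1]{CT} are
\[
\Fver_b(\phi)=\sum_{h\in m(b)}K_h\sin\phi_h ,
\]
and $\phi$ is \emph{balanced} if they all vanish. By \cite[Proposition 3.8]{CT}, $\Fver$ takes values in a space of dimension $|\gV|-1$, on which a suitable cut basis $\mathsf B^*_m$ gives coordinates. The phase functions with given shifts form a torus of the same dimension. So an isolated zero of $\Fver$ on this torus has a degree.

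\begin{theorem}\label{thm:phases}
Let $\gG$ be rigid, fix $\Lambda_1,\Lambda_2$, and let $\phi^\circ$ be a phase function.
\begin{enumerate}
\item If a sequence glued along $\gG$ converges to $(\gG,\phi^\circ)$, then $\phi^\circ$ is balanced.
\item If $\phi^\circ$ is an isolated zero of $\Fver$ of non-zero degree, then for all small $\varepsilon$ there are embedded minimal surfaces in $\T^3_\varepsilon$, with the shifts of $\phi^\circ$, that converge to $(\gG,\phi^\circ)$.
\item If $|\gV|=2$, the same holds for every balanced $\phi^\circ$, with shifts that depend on $\varepsilon$ and tend to those of $\phi^\circ$.
\end{enumerate}
\end{theorem}

A rigid phase function is a zero of degree $\pm1$, so (2) contains the existence statement of Theorem~\ref{thm:CT}.

\section{Examples}\label{sec:examples}

\begin{example}[Genus three]
By \cite[Appendix C]{CT}, a graph with two faces either has one vertex or consists of two closed geodesics that cross twice. Both are rigid. So a configuration with two faces is a limit of embedded TPMSs of genus three if and only if it is balanced, provided that the shifts may vary with $\varepsilon$. In particular, every configuration of the families aG and aI of \cite[\S7.1]{CT} is such a limit.
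\end{example}

\begin{example}[Line arrangements]
Take closed geodesics of $\T^2$ in at least two directions, without triple points, whose homology classes add up to zero modulo~$2$. They form an oriented balanced graph of degree four. If there are $N$ lines, then $\dim\Delta=N-2$. By Theorem~\ref{thm:main}, Scherk towers can be glued along every such arrangement, for all shifts and without imposing any symmetry.
\end{example}

In general the lines have to move.

\begin{proposition}\label{prop:obstruction}
Assume that all vertices of $\gG$ have degree four, that $\gG$ has a unique shortest edge, and that the lines crossing this edge at its two ends are distinct. Then no sequence glued along $\gG$ converges to $(\gG,\phi)$, for any $\phi$ and any choice of the $\Lambda_i$ and $\Psi_i$.
\end{proposition}

\begin{example}
Three non-concurrent closed geodesics in the directions $T_1$, $T_2$ and $T_1+T_2$ form the graph of Schoen's H$'$--T surface \cite[\S7.3]{CT}. Its faces are a hexagon and two similar triangles. If the triangles are scalene and of different sizes, Proposition~\ref{prop:obstruction} applies. So Theorem~\ref{thm:CT} becomes false if one simply deletes the rigidity of the graph.
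\end{example}

\section{Construction}\label{sec:construction}

The letter $C$ denotes constants that depend only on $\gG$ and a bound for the $\Lambda_i$.

\subsection{Opening nodes}

Take one Riemann sphere for each vertex, with punctures $p_h$ near $p_h^\circ$. Three punctures on each sphere are kept fixed. Put $w_h=-\ii(z-p_h)$. For each edge $e$, glue the annuli $|t_e|/\delta\le|w_{\pm e}|\le\delta$ by
\[
w_ew_{-e}=t_e,\qquad \log t_e=-s_e+\ii\phi_e .
\]
Here $\delta$ is small and fixed, $s_e$ is large, and $\phi_e\in\R$. This gives a Riemann surface $\Sigma_{p,t}$ of genus $|\gF|+1$. The parameters $(p,t)$ form a finite-to-one chart of the compactified moduli space around the noded surface $\Sigma_{p^\circ,0}$; see \cite{masur}. We write $\tau=\max|t_e|$.

Let $A_h$ be a small counterclockwise circle around $p_h$. Let $B_e$ be the path that runs in the upper half-plane from $O_{v(e)}$ to $w_e=\delta$, crosses the neck along $w_e=\delta^{1-2r}t_e^r$, $0\le r\le1$, and continues in the upper half-plane to $O_{v(-e)}$. We choose these paths disjoint except at the $O_v$. They form a copy of $\gG$ with the same cyclic orders as in $\T^2$.

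For a complex flow $a$, let $\omega_a$ be the holomorphic 1-form with $\int_{A_h}\omega_a=2\pi\ii a_h$. By \cite[Proposition 8.1 and Lemma 8.3]{CT}, $\omega_a$ depends holomorphically on $(p,t)$ away from the necks, and
\[
\int_{B_e}\omega_a=a_e\log t_e+J_e(a;p,t).
\]
The function $J_e$ is holomorphic, including at $t=0$. There it equals the limit of $\int_{O_{v(h)}}^z\omega_a-a_h\log w_h$ at $p_h$ for $h=e$, minus the same limit for $h=-e$.

The period matrix is the bilinear form $\Omega(a,b)=\sum_eb_e\int_{B_e}\omega_a$. By Riemann's bilinear relations, $\Omega(a,b)-\Omega(b,a)$ is $\pm2\pi\ii$ times the intersection number of $a$ and $b$. This number can be computed in $\T^2$, so it vanishes when $a=\sigma$.

Varying $p_h$ or $\log t_e$ reglues the surface along $A_h$ by the vector field $\partial_z$, or along $A_e$ by $(z-p_e)\partial_z$. Rauch's variational formula \cite{rauch} therefore gives
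\begin{equation}\label{eq:rauch}
\frac{\partial\,\Omega(a,a)}{\partial p_h}=\frac1{2\pi\ii}\int_{A_h}\frac{\omega_a^2}{dz},\qquad
t_e\frac{\partial\,\Omega(a,a)}{\partial t_e}=\frac1{2\pi\ii}\int_{A_e}(z-p_e)\frac{\omega_a^2}{dz}.
\end{equation}
Since $(p,t)$ is a chart, a holomorphic quadratic differential is zero if all these integrals vanish for it.

\subsection{The area functional}

For small $y\in\cC^3$, with vertical component $\gamma$, put
\[
F=u+y,\qquad a=-(F+\ii\sigma\ez),\qquad \Phi=\omega_a .
\]
The real period of $\Phi$ along $A_h$ is $2\pi\sigma_h\ez$. Along $B_e$ it is
\begin{equation}\label{eq:Y}
Y_e=s_eF_e+\phi_e\ez+\re J_e,
\end{equation}
and $\re J_e=\mu^a_e$ at $(y,p,t)=(0,p^\circ,0)$. Let $P=L\ell^\circ u+\lambda+\psi\ez$. The map $\re\int\Phi$ is a conformal harmonic map to $\T^3_\varepsilon$ if
\begin{equation}\label{eq:problem}
Y-P\in\cB^3\qquad\text{and}\qquad Q:=\Phi\cdot\Phi=0 .
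\end{equation}

\begin{proposition}\label{prop:functional}
There is a real-analytic function $\cR(y,t)$ near $(0,0)$, independent of the lattice, with
\begin{equation}\label{eq:R}
\cR(y,t)=-\langle\mu^a,y\rangle-\sum_ek_e\re t_e+O(|y|^2+|t|^2),
\end{equation}
such that the solutions of \eqref{eq:problem} near $(0,p^\circ,0)$ correspond exactly to the critical points of
\begin{equation}\label{eq:f}
\begin{split}
f(y,s,\phi)={}&\sum_e(L\ell_e-s_e)\,u_e\cdot y_e-\frac12\sum_es_e|y_e|^2\\
&+\langle\lambda,y\rangle+\langle\psi-\phi,\gamma\rangle+\cR(y,t).
\end{split}
\end{equation}
Here $\ell\in\Delta$ is arbitrary, and its choice does not affect $f$. The area of a solution is $2\pi f$ plus a constant depending only on $\gG$ and the lattice. Moreover,
\begin{equation}\label{eq:df}
\partial_{s_e}f+\ii\,\partial_{\phi_e}f=\kappa_et_e-u_e\cdot y_e-\tfrac12|y_e|^2-\ii\gamma_e ,
\end{equation}
where $\kappa_e(y,t)$ is analytic and $\kappa_e(0,0)=k_e$.
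\end{proposition}

\begin{proof}
Summing $\Omega$ over the three components, define
\[
\cF=\langle F,P\rangle+\tfrac12\re\Omega(a,a).
\]
For real $\zeta\in\cC^3$, the bilinear relations give $\re\Omega(\zeta,a)=\re\Omega(a,\zeta)=\langle\zeta,Y\rangle$. Hence
\begin{equation}\label{eq:dF}
\partial_y\cF\cdot\zeta=\langle\zeta,P-Y\rangle .
\end{equation}
By \eqref{eq:rauch}, $\cF$ is critical in $(p,t)$ exactly when $Q=0$. So \eqref{eq:problem} says that $\cF$ is critical. At a solution we have $\langle F,P\rangle=\re\Omega(a,F)$, and therefore $\cF=-\frac12\re(\Omega(F,F)+\Omega(\sigma,\sigma))$. By the bilinear relations this is the Dirichlet energy, which equals the area, divided by $2\pi$.

Now write
\[
\tfrac12\Omega(a,a)=\tfrac12\sum_e(a_e\cdot a_e)\log t_e+H(y,p,t),\qquad a_e\cdot a_e=|F_e|^2-1+2\ii\gamma_e ,
\]
where $H$ is polynomial in $y$ and holomorphic in $(p,t)$. At $y=0$ and $t=0$, the form $Q$ has at most simple poles, and $2\partial_{p_h}H$ is the residue of $Q/dz$ at $p_h$. Let $\dot p$ be in the kernel of $\partial_p^2H$ at $p^\circ$. On each sphere, the variation $\dot Q$ is then a quadratic differential with at most three simple poles. So $\dot Q=0$, and $\dot p=0$ by (T2).

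Thus $\partial_pH=0$ has a unique local solution $p(y,t)$, analytic in $y$ and holomorphic in $t$. Let $\hat H(y,t)=H(y,p(y,t),t)$, and set $\cR=\re(\hat H-\hat H(0,0))$ and $\kappa_e=-\partial_{t_e}\hat H$. Up to an additive constant, $\cF$ becomes \eqref{eq:f}, and \eqref{eq:df} follows by differentiation. The linear term in $y$ in \eqref{eq:R} comes from \eqref{eq:Y} and \eqref{eq:dF}.

It remains to compute $\kappa_e(0,0)$. In the neck of $e$, write $\Phi=\sum_n c_n(z-p_e)^{n-1}dz$. At $y=0$ and as $t\to0$, we have $c_0=a_e$, $c_1=b_e+o(1)$ and $c_{-1}=t_e(b_{-e}+o(1))$. The second integral in \eqref{eq:rauch} equals
\[
\sum_n c_n\cdot c_{-n}=a_e\cdot a_e+2t_e\,b_e\cdot b_{-e}+o(t_e).
\]
So $\kappa_e(0,0)=-b_e\cdot b_{-e}$. Conformality of the towers gives $a_e^\circ\cdot b_{\pm e}=0$, so $b_{\pm e}$ equals $\pm\Upsilon_{\pm e}n_e$ plus a multiple of $a_e^\circ$. Since $a_e^\circ\cdot a_e^\circ=a_e^\circ\cdot n_e=0$, we obtain $b_e\cdot b_{-e}=-k_e$.
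\end{proof}

For later use, note that $\partial_yf=0$ implies
\begin{equation}\label{eq:period}
\sum_es_e(u_e+y_e)\cdot\zeta_e=L\sum_e\ell_e\,u_e\cdot\zeta_e+O(|\zeta|)\qquad(\zeta\in\cC^2,\ \ell\in\Delta).
\end{equation}
Taking $\zeta=u$ gives $s=O(L)$. If $y\to0$ and $L\to\infty$, then all limit points of $s/L$ lie in $\Delta$.

\subsection{Geometry and embeddedness}

\begin{proposition}\label{prop:geometry}
A sequence of critical points of $f$ with $\varepsilon\to0$, $y\to0$ and $t\to0$ eventually defines embedded minimal surfaces, and these are glued along $\gG$. Conversely, every sequence glued along $\gG$ eventually arises in this way. Along an edge $e$, the horizontal displacement between the towers is $s_e(u_e+o(1))$ and the phase difference is $\phi_e+o(1)$.
\end{proposition}

\begin{proof}
On compact subsets of the punctured spheres, $\Phi$ tends to $\Phi^\circ$, so the surface converges there to the towers. By \eqref{eq:df}, $s_e\gamma_e\to0$. The last statement now follows from \eqref{eq:Y}.

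In the neck of $e$, the Laurent series gives $\Phi=(a_e+O(|w_e|+|w_{-e}|))\,dw_e/w_e$. The map $\re(a_e\log w_e)$ parametrizes a flat vertical cylinder. So, if $\delta$ is small, the neck is a regular graph of size $O(\delta)$ over such a cylinder. In particular there are no branch points.

Lift the surface to $\R^2\times(\R/2\pi\Z)$. Join the horizontal positions of the points $O_v$ by segments, following the lifted graph. The lengths of these segments tend to infinity and their directions tend to the $u_h$. Each face other than a digon therefore gives a convex polygon, with angles bounded away from $0$ and $\pi$. These polygons fit together around every vertex. They define a local homeomorphism between 2-tori that is an isomorphism on fundamental groups, hence a homeomorphism. So the drawing is embedded, except that parallel edges coincide. By convexity, the distance from a vertex to any edge not incident to it tends to infinity.

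The surface stays at bounded distance from this drawing times the circle. Hence a self-intersection either stays at bounded distance from a vertex, or occurs between the necks of parallel edges. The first case is impossible, since there the surface converges smoothly to an embedded tower. In the second case, (T3) shows that the two flat cylinders are separated at both ends, in the same order, by a distance bounded below independently of $\delta$. They are then separated all along, and the necks are disjoint for small $\delta$.

Conversely, consider a sequence glued along $\gG$. The real periods along the circles $A_h$ are $\pm2\pi\ez$, with signs that are antisymmetric and alternate around each vertex. So they equal $2\pi\sigma_h\ez$, after reversing the orientation if necessary. The conformal structures converge to $\Sigma_{p^\circ,0}$, so they are of the form $\Sigma_{p,t}$ with $(p,t)\to(p^\circ,0)$. Smooth convergence gives $y\to0$. The horizontal B-periods are prescribed by the homology condition, and the vertical ones are prescribed modulo $2\pi$. Adding $2\pi$ to $\phi_e$ adds $2\pi\ez$ to $Y_e$. So \eqref{eq:problem} holds for a suitable choice of the arguments $\phi_e$.
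\end{proof}

\subsection{Solving the period problem}

Fix a small closed ball $D$ around $0$ in $\cC^3$ and a large number $R$. The constants $C$ will not depend on $R$. Let $\cB_\Z=\cB\cap\Z^\gE$, and define
\[
\mathcal X=[R,\infty)^\gE\times(\R^\gE/2\pi\cB_\Z),\qquad \cE(s,\phi)=\max_{y\in D}f(y,s,\phi).
\]
For large $R$, the Hessian of $f$ in $y$ is at most $-\frac12\sum s_e|dy_e|^2$. So the maximizer $y$ is unique, and
\begin{equation}\label{eq:concave}
\cE\ \ge\ \cR(0,t)+\frac14\sum_es_e|y_e|^2\ \ge\ -C\tau+\frac14\sum_es_e|y_e|^2 .
\end{equation}
Where $\cE<1$, the maximizer is interior to $D$. There $\cE$ is analytic, and its derivatives are given by \eqref{eq:df}.

The function $\cE$ is proper. To see this, evaluate $f$ at $y=-ru+\gamma\ez$, where $r$ is a small constant and $\gamma$ is a flow of norm at most $r$ in the direction of $\pr_\cC(\psi-\phi)$. This gives $\cE\ge\frac r2\sum s_e+r|\pr_\cC(\psi-\phi)|-CL$.

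Call a point of $\mathcal X$ \emph{stationary} if $\partial_\phi\cE=0$ and $\partial_{s_e}\cE\ge0$ for all $e$, with equality when $s_e>R$. The next lemma, proved in Appendix~\ref{app:compact}, holds for every graph that satisfies Assumption~\ref{ass}.

\begin{lemma}[Compactness]\label{lem:compact}
If $R$ is large enough, then $\tau\to0$ along every sequence of stationary points with $L\to\infty$ and $\cE\to0$.
\end{lemma}

\subsection{A repulsive barrier}

From now until the end of the proof of Theorem~\ref{thm:main}, $\gG$ is admissible and $\chi$ is as in Definition~\ref{def:admissible}.

\begin{lemma}\label{lem:cycle}
Assume that $\cE(s,\phi)\le0$. Let $c$ be a simple cycle or the boundary of a face, and let $s_c$ be the largest $s_e$ on $c$. Then
\[
|\langle c,(s-L\ell^\circ)u\rangle|\le C(1+\sqrt{\tau s_c}),\qquad |\langle c,\phi-\psi\rangle|\le C\sqrt{\tau s_c}.
\]
\end{lemma}

\begin{proof}
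Evaluate $f$ at $y=\sqrt{\tau/s_c}\;c\,\mathbf v$, where $\mathbf v\in\R^3$ is a unit vector. By \eqref{eq:R},
\[
0\ge\sqrt{\tau/s_c}\;\big\langle c,\ (L\ell^\circ-s)u+\lambda-\mu^a+(\psi-\phi)\ez\big\rangle\cdot\mathbf v-C\tau .
\]
Now take $\mathbf v$ horizontal, and then vertical.
\end{proof}

Let $\Theta=\cB/2\pi\cB_\Z$, the torus of functions $\gV\to\R/2\pi\Z$ modulo constants. Let $\Theta'$ be the subtorus of functions that take equal values at the two ends of each short edge. It has dimension $n(\gG)-1$, and $\Theta=\Theta'\times\Theta''$ for some subtorus $\Theta''$.

The splitting $\R^\gE=\cB\oplus e^s\cC$ is orthogonal for the norm $\|x\|_s^2=\sum e^{-s_e}x_e^2$. Let $\rho(s,\phi)\in\Theta$ be the class of the $\cB$-component of $\phi-\chi$ in this splitting. The map $\rho\colon\mathcal X\to\Theta$ is continuous. Its restriction to the torus
\[
\Theta_L=\{L\ell^\circ\}\times\big((\psi+\cB)/2\pi\cB_\Z\big)
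\]
is a translation.

\begin{proposition}\label{prop:barrier}
For large $R$ and then large $L$, we have $\cE\le C/L$ on $\Theta_L$, and $\cE\ge-C/L$ on $\rho^{-1}(\Theta')$.
\end{proposition}

\begin{proof}
On $\Theta_L$ we have $f\le C|y|-L|y|^2/C+Ce^{-L/C}$, which proves the first claim.

If $\tau<1/L$, the second claim follows from \eqref{eq:concave}. So assume that $\rho(s,\phi)\in\Theta'$, $\tau\ge1/L$ and $\cE\le0$. We derive a contradiction. Let $s_0=\min s_e=-\log\tau$, so that $R\le s_0\le\log L$. Put
\[
\gI=\{e: s_e\le(1+\delta_0)s_0\},
\]
where $\delta_0\in(0,1)$ is small and depends only on $\gG$.

\emph{The edges of $\gI$ are short.} Simple cycles span $\cC$, so Lemma~\ref{lem:cycle} gives
\[
\Big|\sum_e(s_e-L\ell_e^\circ)u_e\cdot\zeta_e\Big|\le C\sqrt{\max s_e}\,|\zeta|\qquad(\zeta\in\cC^2).
\]
Taking $\zeta=u$ shows that $s=O(L)$. So the distance from $s/L$ to $\Delta$ tends to $0$ uniformly as $L\to\infty$. For large $L$, the edges of $\gI$ are therefore collapsible.

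Suppose that $e\in\gI$ is a base of a face $c$, with angles $\alpha+\beta\le\pi/2$. By convexity, the other sides $h$ of $c$, traversed in the sense of $e$, satisfy $u_e\cdot u_h<0$. The component along $u_e$ of the first estimate in Lemma~\ref{lem:cycle} reads
\[
s_e=\sum_{h\ne e}s_h|u_e\cdot u_h|+O(1+\sqrt{\tau s_c}).
\]
So $s_c\le Cs_e$, and then $s_e\ge(\cos\alpha+\cos\beta)s_0-C$. Since $\cos\alpha+\cos\beta>1$, this is impossible for small $\delta_0$ and large $R$.

\emph{Every simple cycle $c$ in $\gI$ is equilateral.} Lemma~\ref{lem:cycle} gives $L|\langle c,\ell^\circ u\rangle|\le C\log L$, so $c$ is null-homologous. It then gives $|\langle c,u\rangle|\le C(\delta_0+1/s_0)$. As there are finitely many simple cycles, $\langle c,u\rangle=0$.

\emph{The phases on $\gI$ are close to $\chi$.} Write $\phi=\chi+\theta+d$ with $\theta\in\cB$ and $d\in e^s\cC$. By assumption, $\theta_e\in2\pi\Z$ on short edges. Let $d'\in d+\cB$ vanish on a spanning tree of least total $s$-length. Then $\|d\|_s\le\|d'\|_s$.

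An edge $e$ outside the tree closes a simple cycle $c$ with $s_c=s_e$, and $d'_e=\langle c,\phi-\chi\rangle$. If $e\in\gI$, then $c$ lies in $\gI$. So $\langle c,\chi\rangle=\langle c,\psi\rangle=0$, and $|d'_e|^2\le C\tau s_0$ by Lemma~\ref{lem:cycle}. If $e\notin\gI$, the same lemma gives $|d_e'|^2\le Cs_e$. Hence $\|d\|_s^2\le Cs_0\tau^{1+\delta_0}$, and $\sum e^{-s_e}|d_e|\le C\sqrt{s_0}\,\tau^{1+\delta_0/2}$.

We conclude from \eqref{eq:R} that
\[
\cE\ge\cR(0,t)\ge-\sum_{e\in\gI}k_ee^{-s_e}\cos\chi_e-C\sqrt{s_0}\,\tau^{1+\delta_0/2}.
\]
The first term on the right is at least $\tau/C$. So $\cE>0$ for large $R$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $R$ so that Lemma~\ref{lem:compact} and Proposition~\ref{prop:barrier} hold. Let $\Pi$ replace each $s_e$ by $\max(s_e,R)$. The vector field $x\mapsto\Pi(x-\nabla\cE(x))-x$ is locally Lipschitz on $\{\cE<1\}$. Its forward flow preserves $\mathcal X$, and strictly decreases $\cE$ except at stationary points.

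Since $\cE$ is proper, Lusternik--Schnirelmann theory (see \cite{chang}) applies below level $1$. For a non-zero class $\alpha\in H_*(\mathcal X;\Z/2)$, let $c(\alpha)$ be the infimum of $\max\cE$ over the cycles that represent $\alpha$. Then $c(\alpha)$ is the level of a stationary point. If $\alpha'\neq0$ is the cap product of $\alpha$ with a cohomology class of positive degree, then $c(\alpha')\le c(\alpha)$. In case of equality, this level contains infinitely many stationary points.

Let $n=n(\gG)$, and choose coordinate subtori $\Theta'_0\subset\dots\subset\Theta'_{n-1}=\Theta'$ with $\dim\Theta'_j=j$. Let $\alpha_j$ be the class of the subtorus of $\Theta_L$ that $\rho$ maps onto $\Theta'_j\times\Theta''$. Then $\alpha_{j-1}$ is the cap product of $\alpha_j$ with a class of degree one. By the K\"unneth formula, $\rho_*\alpha_j$ is non-zero in $H_*(\Theta,\Theta\setminus\Theta')$. So every cycle representing $\alpha_j$ meets $\rho^{-1}(\Theta')$, and Proposition~\ref{prop:barrier} gives
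\[
-C/L\le c(\alpha_0)\le\dots\le c(\alpha_{n-1})\le C/L .
\]

By Lemma~\ref{lem:compact} and \eqref{eq:concave}, $t$ and $y$ tend to $0$ as $L\to\infty$, uniformly over the stationary points at these levels. For large $L$ these points are therefore interior, and they are critical points of $f$. By Proposition~\ref{prop:geometry}, they give embedded minimal surfaces glued along $\gG$.

If the $n$ levels are distinct, we obtain $n$ surfaces of distinct areas. Otherwise some level contains infinitely many critical points. By properness, only finitely many of them have a given value of $t$. Since the chart $(p,t)$ is finite-to-one, they give infinitely many conformal types, hence infinitely many non-congruent surfaces. \qed

\subsection{Proof of Theorem~\ref{thm:phases}}

Substitute
\[
s=L\ell^\circ+\xi,\qquad y=\eta/L,\qquad \phi=\varphi+\vartheta,
\]
with $\eta\in\cC^3$, $\varphi\in\psi+\cB$ and $\vartheta\in\cC$. Replacing $\psi$ by $\varphi$ does not change $f$, so we may treat $\varphi$ as an arbitrary closed function. Consider the equations
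\[
L\,\partial_sf=0,\qquad\partial_yf=0,\qquad L\pr_\cC\partial_\phi f=0 .
\]
As $L\to\infty$ they converge, locally in $C^1$, to an affine system in $(\xi,\eta,\vartheta)$. This system says that $\vartheta=0$, that $\eta$ is horizontal, and that \eqref{eq:linear} holds. It is invertible. So for large $L$ the equations have a solution that is continuous in $\varphi$ and tends to $(\xi^\circ,\eta^\circ,0)$, locally uniformly in $\varphi$.

It remains to solve $\pr_\cB\partial_\phi f=0$. Since $\gamma$ is a flow, \eqref{eq:df} turns this into the vanishing of
\begin{equation}\label{eq:reduced}
e^{L\ell_b^\circ}\sum_{h\in b}\sigma_h\im(\kappa_{e(h)}t_{e(h)})
\end{equation}
for all cuts $b$, or equivalently for all $b\in\mathsf B^*_m$. Here $e(h)$ is the edge of $h$. As $L\to\infty$, \eqref{eq:reduced} tends to $\Fver_b(\varphi)$ locally uniformly. Statement (2) follows from the stability of the degree and Proposition~\ref{prop:geometry}.

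For (3) there is only one cut $b$, up to sign. Regard it as an element of $\cB$, and take $\varphi=\phi^\circ+\theta b+\mathbf v\cdot\ell^\circ u$ with $(\theta,\mathbf v)\in\R\times\R^2$. Then $\Fver_b(\varphi)$ equals
\[
W(\theta,\mathbf v)=\sum_{h\in m(b)}K_h\sin(\phi_h^\circ+\theta+\ell_b^\circ\,\mathbf v\cdot u_h).
\]
Half-edges of $m(b)$ with the same direction are parallel and carry the same phase. So the terms do not cancel, and $W\not\equiv0$. Moreover $W(0)=0$, and $W$ is an eigenfunction of the Laplacian on $\R^3$ with eigenvalue $-1-(\ell_b^\circ)^2$. If $W$ had one sign near $0$, the strong maximum principle and analyticity would give $W\equiv0$. So $W$ takes both signs in every neighborhood of $0$. By the Intermediate Value Theorem, \eqref{eq:reduced} vanishes at some $(\theta,\mathbf v)$ that tends to $0$ with $\varepsilon$.

For (1), Proposition~\ref{prop:geometry} gives critical points with $y\to0$ and $s/L\to\ell^\circ$, so $\tau$ is exponentially small in $L$. By \eqref{eq:df}, $\gamma=O(\tau)$ and $u_e\cdot\eta_e=o(1+|\eta|)$. By \eqref{eq:period}, $\xi u+\ell^\circ\eta$ lies within $O(1)+o(|\xi|)$ of $\cB^2$. Since \eqref{eq:linear} is invertible, $(\xi,\eta)$ is bounded. Its limit points solve \eqref{eq:linear}, so $\xi\to\xi^\circ$. Passing to the limit in \eqref{eq:reduced} gives $\Fver(\phi^\circ)=0$. \qed

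\subsection{Proof of Proposition~\ref{prop:obstruction}}

Suppose that such a sequence exists. It gives critical points with $y\to0$ and $s/L\to\ell^\circ$. If $e_0$ is the shortest edge, then $|t_{e_0}|=\tau$ and all the other $t_e$ are $o(\tau)$. By \eqref{eq:df}, $\gamma_e=\im(\kappa_et_e)$. Since $\gamma$ is a flow and $e_0$ is not a loop, $\im(\kappa_{e_0}t_{e_0})=o(\tau)$.

At each vertex, the horizontal parts of the four vectors $F_h$ have length $1+O(\tau)$, add up to zero, and are close to the sides of a rhombus. So opposite ones are opposite up to $O(\tau)$. Hence $F=u'+O(\tau)$, where $u'\in\cC^2$ consists of unit vectors that are constant up to sign along each line, and $u'\to u$.

Choose one of the lines that cross $e_0$ at an end. Displace each vertex on this line so that the displacement has normal component $1$ for this line and $0$ for the other line through the vertex, with normals taken with respect to $u'$. Leave the other vertices fixed. The gradient of this displacement has the form $wu'$ with $w\in\R^\gE$ bounded. Only one end of $e_0$ moves, so $w_{e_0}$ stays away from $0$.

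The flow $F-u'$ is orthogonal to gradients. By \eqref{eq:df},
\[
u'_e\cdot(F_e-u'_e)=\tfrac12(|F_e|^2-1)+O(\tau^2)=\re(\kappa_et_e)+O(\tau^2).
\]
So $\sum w_e\re(\kappa_et_e)=O(\tau^2)$, and $\re(\kappa_{e_0}t_{e_0})=o(\tau)$. This contradicts $|t_{e_0}|=\tau$. \qed

\appendix

\section{Proof of the compactness lemma}\label{app:compact}

We use the structure $\R_{\rm an}^{\R}$, the real field with restricted analytic functions and all real powers. It is o-minimal and polynomially bounded \cite{miller}. We need the following consequences; see \cite{miller,DM}.
\begin{itemize}
\item Definable choice holds, and a definable function $x(\tau)$ is $C^1$ for small $\tau>0$.
\item Unless it is eventually zero, such a function satisfies $x\sim c\tau^\alpha$ and $\tau x'/x\to\alpha$ as $\tau\to0$, for some $c\ne0$ and $\alpha\in\R$.
\item In particular, $\tau x'\to0$ if $x$ is bounded.
\end{itemize}

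Suppose that Lemma~\ref{lem:compact} fails for arbitrarily large $R$. For each such $R$, take a term far out in a sequence that violates it. We obtain a sequence of stationary points along which $\tau\to0$, while $1/L$ and $\cE$ are \emph{negligible}, meaning $O(\tau^N)$ for every $N$. By \eqref{eq:concave},
\begin{equation}\label{eq:small}
\sum_es_e|y_e|^2\le C\tau .
\end{equation}
We have $\partial_yf=0$, $\partial_\phi f=0$ and $\partial_{s_e}f\ge0$, with equality unless $|t_e|=\tau$.

By \eqref{eq:df}, $s_e\gamma_e$ is bounded. The vertical part of $\partial_yf=0$ then shows that $\pr_\cC(\phi-\psi)$ is bounded, so we may take $\phi$ bounded. Pass to a subsequence along which $s/L$ tends to some $\ell\in\Delta$, and the ratios $s_e/s_{e'}$ and $\log|y_e|/\log\tau$ converge in $[0,\infty]$. We use this $\ell$ in \eqref{eq:f} and \eqref{eq:period}.

\subsection*{Step 1: The flux is concentrated on a cluster}
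Let $\gI$ be the set of edges with $s_e=O(|\log\tau|)$. Outside $\gI$, both $t_e$ and $s_et_e$ are negligible. Let $\gJ$ be the set of edges on which $y_e$ is not negligible. We claim that $\gJ\subset\gI$.

By \eqref{eq:small}, $s_e$ is bounded on $\gJ$ by a power of $1/\tau$. So $\ell=0$ on $\gI\cup\gJ$. Assume that $\gJ\neq\emptyset$. Let $S=\max_\gJ s_e$, and let $w_e=\lim s_e/S$ for $e\in\gJ$. Dividing \eqref{eq:period} by $S$ gives $\sum_\gJ w_e\,u_e\cdot\zeta_e=0$ for every flow $\zeta$ supported in $\gJ$.

The flow $y$ differs negligibly from such a flow, so $\sum_\gJ w_e\,u_e\cdot y_e$ is negligible. By \eqref{eq:df} and $\partial_{s_e}f\ge0$, we have $\frac12|y_e|^2\le-u_e\cdot y_e+C|t_e|$. Hence, up to a negligible error,
\[
\sum_{e\in\gJ}w_e|y_e|^2\le C\sum_{e\in\gJ}w_ee^{-s_e}.
\]
If $S/|\log\tau|\to\infty$, the right side is negligible. Then so is $y_e$ for an edge with $w_e=1$, contrary to the definition of $\gJ$. This proves the claim.

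\subsection*{Step 2: The equations of the cluster}
For a flow $y$ supported in $\gI$ and for $s,\phi,\nu\in\R^\gI$, define
\[
g(y,s,\phi,\nu)=-\sum_{e\in\gI}\Big(s_e\,u_e\cdot y_e+\tfrac12\nu_e|y_e|^2+\phi_e\gamma_e\Big)+\cR(y,t),
\]
where $t_e=0$ outside $\gI$. The new variable $\nu$ replaces $s$ in the quadratic term only.

Since $\ell=0$ on $\gI$, flows supported in $\gI$ are orthogonal to $\ell^\circ u$, hence to $\lambda$ and $\psi$. For $e\notin\gI$, the equation $\partial_{s_e}f=0$ gives
\[
(L\ell_e-s_e)\,u_e\cdot y_e-\tfrac12s_e|y_e|^2=(L\ell_e-s_e)\re(\kappa_et_e)-\tfrac12L\ell_e|y_e|^2\le Cs_e|t_e|,
\]
and the bound is negligible. Now replace $y$ by the nearest flow supported in $\gI$, which is a negligible change, and set $\nu=s$. Then $f\le g$ up to a negligible error. So our sequence eventually satisfies
\begin{equation}\label{eq:cluster}
g\ge-\tau^3,\qquad|\partial_yg|+|\partial_\phi g|\le\tau^3,\qquad \partial_{s_e}g\ge\tfrac12|y_e|^2-\tau^3\quad(e\in\gI).
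\end{equation}

Let $(\zeta^i)$ be a basis of the horizontal flows supported in $\gI$, and put $\beta_i=\sum_\gI s_e\,u_e\cdot\zeta^i_e$. These numbers are bounded, by \eqref{eq:period} and \eqref{eq:small}. So, for some fixed $N$, the sequence also satisfies
\begin{equation}\label{eq:box}
r_e:=e^{-s_e}\ge\tau^N\quad(e\in\gI),\qquad|y|\le N\sqrt\tau,\qquad|\phi|\le N,\qquad|\beta|\le N .
\end{equation}

\subsection*{Step 3: Freezing the logarithms}
Let $Z$ be the set of all $(y,r,\phi,\nu)$ that satisfy \eqref{eq:cluster} and \eqref{eq:box}, with $\tau=\max r_e$ positive and below a small constant. We no longer require $\nu=s$.

The set $Z$ is definable in $\R_{\rm an}^\R$. Indeed, $e^{-\beta_i}$ is a product of real powers of the $r_e$, and $\beta_i$ is bounded. Moreover, $g$ and its derivatives are analytic functions of $(y,r,\phi,\beta)$ on a compact set, and they are affine in $\nu$.

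We first show that, on $Z$,
\begin{equation}\label{eq:lower}
\sum_{e\in\gI}\partial_{s_e}g\ge\tau^2/C .
\end{equation}
Take $e$ with $r_e=\tau$. We have $\partial_{s_e}g+\ii\,\partial_{\phi_e}g=\kappa_et_e-u_e\cdot y_e-\ii\gamma_e$. If $|y_e|\ge k_e\tau/4$, the last inequality of \eqref{eq:cluster} gives $\partial_{s_e}g\ge\tau^2/C$. Otherwise $|\partial_{s_e}g|\ge k_e\tau/2$, and the same inequality forces $\partial_{s_e}g$ to be positive. The other terms of the sum are at least $-\tau^3$. This proves \eqref{eq:lower}.

Next we claim that, for every $B$, the infimum $\tau_B$ of $\tau$ on $Z\cap\{|\nu|\le B\}$ is positive. If not, this set contains a definable curve parametrized by $\tau\to0$. Along it, $y$, $\phi$ and $\nu$ are bounded, so $\tau y'$, $\tau\phi'$ and $\tau\nu'$ tend to $0$. By \eqref{eq:box}, $\tau s_e'\to-\alpha_e$ with $1\le\alpha_e\le N$. The chain rule, \eqref{eq:cluster} and \eqref{eq:lower} give
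\[
\tau\frac{dg}{d\tau}=-\sum_{e\in\gI}(\alpha_e+o(1))\,\partial_{s_e}g+o(|y|^2)+o(\tau^3)\le-\tau^2/C .
\]
Since $g\to0$ along the curve, integration gives $g\le-\tau^2/C$. This contradicts $g\ge-\tau^3$ and proves the claim.

The function $B\mapsto\tau_B$ is definable and positive. By polynomial boundedness, $\tau_B\ge B^{-M}$ for some $M$ and all large $B$. But our sequence lies in $Z$, with $|\nu|=|s|=O(|\log\tau|)$ and $\tau\to0$. This is a contradiction, and Lemma~\ref{lem:compact} is proved. \qed

\end{document}
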